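\documentclass{amsart}
\usepackage{amssymb, amsfonts, amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\p}{\textup{pro-}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\hh}{\mathcal{H}}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\colim}{colim}
\newcommand{\dfn}[1]{\textbf{\mathversion{bold}#1}}

\title{A short construction of the $\mathcal{H}_*$-model structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fausk and Isaksen showed that a t-model structure on a stable model
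category $\mm$ gives rise to a model structure on $\p\mm$. We give a short
direct proof, which uses neither filtered model structures nor the strict
model structure. It also shows that a t-structure on the homotopy category
is enough, so the extra factorization axiom can be dropped.

The main step takes place in $\mm$. A commutative square induces a map of
homotopy cofibers, and whenever this map factors through an object $K$, the
square itself factors through a map with homotopy cofiber $K$.
\end{abstract}

\maketitle

\section{Introduction}

In the standard model structures on pro-categories \cite{EH} \cite{pro}
\cite{strict} \cite{ipi}, a weak equivalence is a map that admits level
representations of a specified kind. Different maps call for different
representations, so even the two-out-of-three axiom is difficult. In
\cite{strict} it is proved by building new indexing categories. Fausk and
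Isaksen axiomatized the methods of that paper in their theory of filtered
model structures \cite{ffi}. They then verified the axioms for a stable model
category with a suitably rigid t-structure, and obtained the
$\hh_*$-model structure on its pro-category \cite[Thm.~6.3]{FI}.

In this paper we prove their theorem directly (see Theorem \ref{thm:main}).
We show that a map of pro-objects is an $\hh_*$-weak equivalence exactly when
it induces an isomorphism on
\[
[X,E] = \colim_s \dd(X_s,E)
\]
for every bounded above object $E$ of the homotopy category $\dd$ (see
Proposition \ref{pro:key}). This makes the two-out-of-three axiom obvious.
It can also be tested on \emph{any} level representation, so properness and
the simplicial axiom are checked levelwise. Both this criterion and the
lifting axiom follow from one lemma about commutative squares (see Lemma
\ref{lem:square}).

The idea of testing pro-maps against truncated objects is due to Artin and
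Mazur \cite[\S 4]{AM}. Isaksen \cite{ipi} and Fausk and Isaksen
\cite{FI} study such tests using their model structures, and Kerz, Saito,
and Tamme \cite[Defn.~2.7]{KST} use bounded above spectra to define weak
equivalences of pro-spectra $\infty$-categorically. Related model structures
have been obtained by localizing the strict model structure, either at a set
of test objects \cite{CI} or at the Postnikov tower \cite{J}. That approach
needs the strict model structure and a localization theorem, and the
resulting classes of maps must still be identified. Our contribution is to
prove the criterion first, with no model structure on the pro-category in
hand. The pushout and pullback in Lemma \ref{lem:rigid} are borrowed from
\cite[\S 3]{strict}, but here they are applied to a single map. The
inductions over cofinite sets come from \cite{EH} \cite{pro} \cite{strict},
and we include their proofs.

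\subsection{The case of pro-spectra}

For a proper simplicial model category of spectra with the Postnikov
t-structure, our results read as follows. The equivalence of (1) and (2), and
the existence of the model structure, are due to \cite{ipi} and \cite{FI}.

\begin{thm}[Proposition \ref{pro:key}, Theorems \ref{thm:main} and
\ref{thm:Whitehead}]
The following conditions on a map $f$ of pro-spectra are equivalent:
\begin{enumerate}
\item $f$ is an essentially levelwise $n$-equivalence for every $n$.
\item $f$ is an essentially levelwise $m$-equivalence for some $m$, and each
$\pi_n f$ is an isomorphism of pro-groups.
\item $f$ induces an isomorphism on $[-,E]$ for every spectrum $E$ whose
homotopy groups vanish in high degrees.
\end{enumerate}
These maps are the weak equivalences of a proper simplicial model structure.
\end{thm}

\subsection{Summary}

Section \ref{sec:t} fixes notation for t-structures and homotopy cofibers.
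Section \ref{sec:factor} proves the lemma on squares, and Section
\ref{sec:pro} collects the purely categorical facts that we need about
pro-objects. The main theorem is proved in Section \ref{sec:model}. Section
\ref{sec:ah} is not needed for that proof. There we deduce the other
principal results of \cite{FI}: the Whitehead theorem, the t-structure on the
homotopy category, and the Atiyah-Hirzebruch spectral sequence.

\subsection{Conventions}

Throughout, $\mm$ is a proper simplicial stable model category with
functorial factorizations, and its homotopy category $\dd$ carries a
t-structure. As in \cite{FI}, the factorizations in $\p\mm$ are not claimed to
be functorial. We use the basic theory of model categories \cite{hov} freely.
Gradings are homological.

\section{t-structures and $n$-equivalences}
\label{sec:t}

A \dfn{t-structure} \cite[\S 1.3]{bbd} consists of strictly full
subcategories $\dd_{\geq n} = \Sigma^n\dd_{\geq 0}$, decreasing in $n$, and
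$\dd_{\leq n} = \Sigma^n \dd_{\leq 0}$, increasing in $n$. All maps from
$\dd_{\geq n+1}$ to $\dd_{\leq n}$ are required to vanish, and every object
$X$ must lie in a distinguished triangle
\[
\tau_{\geq n+1}X \to X \to \tau_{\leq n}X \to \Sigma\tau_{\geq n+1}X
\]
with $\tau_{\geq n+1}X$ in $\dd_{\geq n+1}$ and $\tau_{\leq n}X$ in
$\dd_{\leq n}$. These triangles are natural, and the subcategories are closed
under extensions. An object is \dfn{bounded above} if it lies in some
$\dd_{\leq n}$.

Let $\Ar(\mm)$ be the category whose objects are the maps of $\mm$ and whose
morphisms are commutative squares. It has a model structure with objectwise
weak equivalences and fibrations \cite[Thm.~5.1.3]{hov}. Its cofibrations are
in particular objectwise cofibrations, so it is proper.

Factor a map $f\colon X\to Y$ functorially into a cofibration $X \to Y'$ and
an acyclic fibration $Y'\to Y$. By left properness, $Cf = Y'/X$ is the
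\dfn{homotopy cofiber} of $f$. Write $\cof f$ for the map $Y' \to Cf$.
We use three standard facts about stable model categories; see
\cite[Ch.~7]{hov} and \cite[Thm.~7.1]{GPS}.
\begin{enumerate}
\item[(S1)] There is a distinguished triangle $X\to Y\to Cf\to\Sigma X$,
natural in $f$. In particular, $f$ is a weak equivalence if and only if
$Cf\cong 0$.
\item[(S2)] Homotopy pullback squares are the same as homotopy pushout
squares, and they induce isomorphisms in $\dd$ on homotopy cofibers.
By properness, this applies to a pushout or pullback square in which one of the
two given maps is a cofibration or a fibration, respectively.
\item[(S3)] The functor $\cof$ induces an equivalence from $\Ho\Ar(\mm)$ to
itself. Its inverse takes a map to the map from its homotopy fiber to its
source.
\end{enumerate}

\begin{defn}
A map $f$ in $\mm$ is an \dfn{$n$-equivalence} if $Cf$ lies in
$\dd_{\geq n+1}$. An \dfn{$n$-cofibration} is a cofibration that is an
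$n$-equivalence. A \dfn{co-$n$-fibration} is a fibration $p$ such that $Cp$
lies in $\dd_{\leq n}$. The class of maps that are co-$n$-fibrations for some
$n$ is denoted $F_\infty$.
\end{defn}

A t-model structure in the sense of \cite{FI} has, in addition, functorial
factorizations into an $n$-equivalence followed by a map with homotopy
cofiber in $\dd_{\leq n}$. We do not assume this.

\section{Factorizations}
\label{sec:factor}

We first show that in a proper model category, factorizations can be lifted
from the homotopy category without changing the source or the target.

\begin{lem}
\label{lem:rigid}
Let $f\colon X\to Y$ be a map in a proper model category $\nn$. Every
factorization $X\xrightarrow{\alpha}K\xrightarrow{\beta}Y$ of $f$ in $\Ho\nn$
is realized by a factorization $X\to Z\to Y$ of $f$ in $\nn$, in the sense
that some isomorphism $Z\cong K$ in $\Ho\nn$ identifies the two maps with
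$\alpha$ and $\beta$. The first map may be chosen to be a cofibration and the
second a fibration.
\end{lem}

\begin{proof}
Given any realization, factor its second map into an acyclic cofibration and
a fibration. Then factor the new first map into a cofibration and an acyclic
fibration. Thus the last claim follows from the first.

Suppose that $X$ is cofibrant and $Y$ is fibrant. Changing $K$ up to weak
equivalence, we can represent $\beta$ by a fibration $p\colon K\to Y$. Then
$K$ is fibrant, so $\alpha$ is represented by a map $a$, and $pa$ is
homotopic to $f$. Lifting the homotopy along $p$ replaces $a$ by a homotopic
map with $pa=f$.

In general, choose weak equivalences $q\colon X'\to X$ and $r\colon Y\to Y'$
with $X'$ cofibrant and $Y'$ fibrant. Realize $(\alpha q,r\beta)$ by a
factorization $X'\to Z'\to Y'$ of $rfq$ whose first map is a cofibration. By
left properness, the factorization $X\to X\amalg_{X'}Z'\to Y'$ of $rf$
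realizes $(\alpha,r\beta)$. Replace it by a realization $X\to Z''\to Y'$
whose second map is a fibration. By right properness, the factorization
$X\to Z''\times_{Y'}Y\to Y$ of $f$ realizes $(\alpha,\beta)$.
\end{proof}

The next lemma is the heart of the paper.

\begin{lem}
\label{lem:square}
Let $\sigma\colon f\to g$ be a commutative square in $\mm$, and suppose that
$C\sigma\colon Cf\to Cg$ factors in $\dd$ through an object $K$. Then $\sigma$
factors in $\Ar(\mm)$ as $f\to h\to g$, where $Ch\cong K$ in $\dd$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:rigid}, $C\sigma$ factors in $\mm$ through an object
$Z\cong K$. The square $\cof\sigma$ therefore factors as
\[
\xymatrix{
B \ar@{=}[r] \ar[d]_{\cof f} & B \ar[r] \ar[d]^{k} & Y \ar[d]^{\cof g} \\
Cf \ar[r] & Z \ar[r] & Cg,
}
\]
where $B$ and $Y$ are the sources of $\cof f$ and $\cof g$, and $k$ is the
composite $B\to Cf\to Z$. By (S3), $\sigma$ factors in $\Ho\Ar(\mm)$ through
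an object $h$ with $\cof h\cong k$. Comparing targets gives $Ch\cong Z$. Now
apply Lemma \ref{lem:rigid} to the proper model category $\Ar(\mm)$.
\end{proof}

Taking $K=0$ gives a form of the obstruction theory of \cite[\S 8.3]{obs}.

\begin{cor}
\label{cor:lift}
A square $\sigma\colon i\to p$ from a cofibration to a fibration has a lift
if $C\sigma$ is zero in $\dd$.
\end{cor}

\begin{proof}
Write $i\colon A\to B$ and $p\colon X\to Y$. By Lemma \ref{lem:square},
$\sigma$ factors through a weak equivalence $h$. Factor $h$ into an acyclic
cofibration $j\colon U\to W$ and an acyclic fibration $q\colon W\to V$. Lifting
$i$ against $q$ gives a map $B\to W$, and lifting $j$ against $p$ gives a map
$W\to X$. Their composite is the required lift.
\end{proof}

\begin{cor}
\label{cor:factor}
For every $n$, every map $f\colon X\to Y$ in $\mm$ factors into an
$n$-cofibration followed by a co-$n$-fibration.
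\end{cor}

\begin{proof}
Let $K$ be a fiber in $\dd$ of the composite $Y\to Cf\to\tau_{\leq n}Cf$. The
octahedral axiom factors $f$ in $\dd$ as $X\to K\to Y$, where the two maps
have cones $\tau_{\geq n+1}Cf$ and $\tau_{\leq n}Cf$. Apply Lemma
\ref{lem:rigid}.
\end{proof}

\section{Review of pro-categories}
\label{sec:pro}

Nothing in this section involves homotopy theory. The objects of $\p\mm$ are
the small cofiltered diagrams in $\mm$, and the set of maps from $X$ to $Y$ is
$\lim_t\colim_s\mm(X_s,Y_t)$. We regard $\mm$ as the full subcategory of
\dfn{constant} pro-objects. A \dfn{level map} is a map given by a natural
transformation. A directed set is \dfn{cofinite} if each element has only
finitely many predecessors. We use the following standard facts.
\begin{enumerate}
\item[(P1)] Any map becomes a level map after its source and target are
reindexed along cofinal functors from a cofinite directed set $S$
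\cite[App.~3.2]{AM} \cite[Thm.~2.1.6]{EH}. Replacing $S$ by
$S\times\mathbb{N}$, we can arrange that $S$ has no maximal element.
\item[(P2)] The category $\Ar(\p\mm)$ is equivalent to $\p\Ar(\mm)$
\cite{Meyer}. In particular, every square from a level map $f$ to a constant
map $g$ comes from a square $f_s\to g$.
\item[(P3)] The category $\p\mm$ is complete and cocomplete
\cite[Prop.~11.1]{pro}, and finite limits and colimits of level diagrams are
computed levelwise \cite[App.~4.2]{AM}.
\end{enumerate}

\begin{defn}
Let $M$ be a class of maps in $\mm$. An \dfn{essentially levelwise $M$-map} is
a map in $\p\mm$ isomorphic to a level map $f$ with every $f_s$ in $M$. A
\dfn{special $M$-map} is a map isomorphic to a level map $p\colon X\to Y$,
indexed by a cofinite directed set, for which every matching map
\[
M_sp\colon X_s\to \lim\nolimits_{t<s}X_t\times_{\lim_{t<s}Y_t}Y_s
\]
is in $M$.
\end{defn}

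The following criterion is a version of \cite[Lem.~3.1]{ffi}. Its last
assertion is due to Isaksen \cite[Thm.~5.5]{lim}.

\begin{lem}
\label{lem:ess}
A map $f$ in $\p\mm$ is an essentially levelwise $M$-map if and only if every
square from $f$ to a constant map factors through a constant map in $M$.
Consequently, essentially levelwise $M$-maps are closed under retracts.
\end{lem}

\begin{proof}
The condition is necessary by (P2), and it passes to retracts. Suppose that it
holds. We may take $f$ to be a level map indexed by a directed set $S$ with no
maximal element. Applying the condition to each projection $f\to f_s$, we find
an index $\phi(s)>s$ and a factorization $f_{\phi(s)}\to h_s\to f_s$ of the
structure map with $h_s$ in $M$. Declare that $s\prec t$ if $\phi(s)\leq t$.
This is a new directed ordering of $S$, and the composites
\[
h_t\to f_t\to f_{\phi(s)}\to h_s \qquad (s\prec t)
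\]
make $h$ into a pro-object of $\Ar(\mm)$. The squares $h_s\to f_s$ and
$f_{\phi(s)}\to h_s$ define mutually inverse pro-maps between $h$ and $f$.
\end{proof}

We also need the usual inductions over a cofinite set; compare
\cite[\S 4]{strict}.

\begin{lem}
\label{lem:induct}
Let $f\colon X\to Y$ be a level map indexed by a cofinite directed set.
\begin{enumerate}
\item Each $f_s$ is a finite composite of base changes of the maps $M_tf$.
\item A map in $\p\mm$ that has the left lifting property with respect to
every $M_sf$ has it with respect to $f$.
\item Suppose that for each $s$, every map in $\mm$ factors into a map in a
class $L_s$ followed by a map in a class $R_s$. Then $f=pi$ for level maps $i$
and $p$ with $i_s$ in $L_s$ and $M_sp$ in $R_s$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a downward closed subset $T$ of $\{t \mid t\leq s\}$, let $P_T$ be
$\lim_TX\times_{\lim_TY}Y_s$. This is $Y_s$ when $T$ is empty and $X_s$ when
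$T$ is the whole set. If $t$ is maximal in $T$, then
$P_T\to P_{T\setminus\{t\}}$ is a base change of $M_tf$.

(2) Consider a square from $i\colon A\to B$ to $f$. A lift is a compatible
family of lifts $B\to X_s$ in the squares $i\to f_s$. Lifts for $t<s$
determine a square from $i$ to $M_sf$, and a lift in this square extends the
family to $s$.

(3) Having defined $X_t\to Z_t\to Y_t$ for $t<s$, define $Z_s$ by factoring the
map $X_s\to\lim_{t<s}Z_t\times_{\lim_{t<s}Y_t}Y_s$.
\end{proof}

\section{The model structure on the pro-category}
\label{sec:model}

The three classes of maps are those of \cite[\S 6]{FI}.

\begin{defn}
A map in $\p\mm$ is a \dfn{cofibration} if it is an essentially levelwise
cofibration. It is an \dfn{$\hh_*$-weak equivalence} if for each $n$ it is an
essentially levelwise $n$-equivalence. It is an \dfn{$\hh_*$-fibration} if it
is a retract of a special $F_\infty$-map.
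\end{defn}

For a pro-object $X$ of $\mm$ or of $\dd$ and an object $E$ of $\dd$, put
$[X,E]=\colim_s\dd(X_s,E)$. This is the set of maps from $X$ to $E$ in $\p\dd$,
so it is functorial in $X$. For a level map $f$, write $Cf$ for the
pro-object $\{Cf_s\}$.

\begin{pro}
\label{pro:key}
For a level map $f\colon X\to Y$, the following are equivalent:
\begin{enumerate}
\item $f$ is an $\hh_*$-weak equivalence.
\item $[Cf,E]=0$ for all bounded above $E$.
\item $[Y,E]\to[X,E]$ is an isomorphism for all bounded above $E$.
\end{enumerate}
Hence (1) and (3) are equivalent for every map in $\p\mm$.
\end{pro}

\begin{proof}
By (S1) and the exactness of filtered colimits, there is a long exact sequence
\[
\cdots\to[Cf,E]\to[Y,E]\to[X,E]\to[Cf,\Sigma E]\to\cdots.
\]
The bounded above objects are closed under $\Sigma$ and $\Sigma^{-1}$, so (2)
and (3) are equivalent. By (P2), an isomorphism of level maps induces an
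isomorphism of their pro-objects $Cf$. In particular, we may assume that $f$
is indexed by a directed set.

Assume (1), and let $E$ lie in $\dd_{\leq n}$. Replacing $f$ by an isomorphic
levelwise $n$-equivalence, we see that $[Cf,E]=0$.

Assume (2), and fix $n$ and $s$. The map $Cf_s\to\tau_{\leq n}Cf_s$ represents
zero in $[Cf,\tau_{\leq n}Cf_s]$, so it vanishes on $Cf_t$ for some $t\geq s$.
Thus $Cf_t\to Cf_s$ factors in $\dd$ through $\tau_{\geq n+1}Cf_s$. By Lemma
\ref{lem:square}, the square $f_t\to f_s$ factors through an $n$-equivalence.
Since $s$ is arbitrary, (P2) and Lemma \ref{lem:ess} show that $f$ is an
essentially levelwise $n$-equivalence.
\end{proof}

We give $\p\mm$ its usual simplicial structure \cite[\S 16]{pro}, in which
$\Map(X,Y)$ is $\lim_t\colim_s\Map(X_s,Y_t)$. Tensors and cotensors with a
finite simplicial set are levelwise. For a general simplicial set, they are the
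colimit and the limit over its finite subcomplexes.

\begin{thm}
\label{thm:main}
Let $\mm$ be a proper simplicial stable model category with a t-structure on its
homotopy category. Then $\p\mm$ is a proper simplicial model category with
respect to the cofibrations, $\hh_*$-weak equivalences, and
$\hh_*$-fibrations.
\end{thm}

\begin{proof}
Limits and colimits exist by (P3). By Proposition \ref{pro:key}(3), the
$\hh_*$-weak equivalences satisfy the two-out-of-three axiom and are closed
under retracts. Cofibrations are closed under retracts by Lemma \ref{lem:ess},
and $\hh_*$-fibrations are so by definition.

\emph{Factorization.} Let $f$ be a level map indexed by a cofinite directed set
with no maximal element. Lemma \ref{lem:induct}(3) factors $f$ into a levelwise
cofibration and a special acyclic fibration. The latter is an
$\hh_*$-fibration because $F_\infty$ contains the acyclic fibrations. It is a
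levelwise weak equivalence by Lemma \ref{lem:induct}(1).

For the other factorization, let $n(s)$ be the number of predecessors of $s$.
By Corollary \ref{cor:factor} and Lemma \ref{lem:induct}(3), we have $f=pi$,
where $i_s$ is an $n(s)$-cofibration and $M_sp$ is a co-$n(s)$-fibration. Then
$p$ is an $\hh_*$-fibration. For each $n$, the indices with $n(s)\geq n$ are
cofinal, so the cofibration $i$ is an $\hh_*$-weak equivalence.

\emph{Lifting.} Let $i$ be a levelwise cofibration that is an $\hh_*$-weak
equivalence, and consider a square from $i$ to a constant map $p$ in
$F_\infty$. Since $Cp$ is bounded above, $[Ci,Cp]=0$. The square therefore
comes from a square $i_s\to p$ for which $Ci_s\to Cp$ is zero, and Corollary
\ref{cor:lift} provides a lift. By Lemma \ref{lem:induct}(2), $i$ lifts
against special $F_\infty$-maps, and hence against all $\hh_*$-fibrations.

Now let $p$ be an $\hh_*$-fibration that is an $\hh_*$-weak equivalence. Write
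$p=qj$ with $j$ a cofibration and $q$ a special acyclic fibration. Then $j$ is
an $\hh_*$-weak equivalence by the two-out-of-three axiom. So $j$ lifts against
$p$, which makes $p$ a retract of $q$. Cofibrations lift against constant
acyclic fibrations by (P2), hence against $q$ by Lemma \ref{lem:induct}(2), and
hence against $p$.

\emph{Properness.} Let $f'$ be the cobase change of an $\hh_*$-weak
equivalence $f$ along a levelwise cofibration $i$. By (P1), we can make $f$ a
level map while merely reindexing $i$. The pushout is then levelwise, and (S2)
shows that $Cf\cong Cf'$ in $\p\dd$. So $f'$ is an $\hh_*$-weak equivalence by
Proposition \ref{pro:key}(2). The same argument applies to base changes,
because $\hh_*$-fibrations are essentially levelwise fibrations by Lemmas
\ref{lem:induct}(1) and \ref{lem:ess}.

\emph{The simplicial axiom.} By adjointness, it suffices to consider the
pushout product of a levelwise cofibration $i\colon A\to B$ with a horn
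inclusion or with $\partial\Delta[k]\to\Delta[k]$. These are formed levelwise.
The first is a levelwise acyclic cofibration. The second is a levelwise
cofibration whose cofiber at level $s$ is
\[
(B_s/A_s)\wedge(\Delta[k]/\partial\Delta[k])\cong\Sigma^kCi_s,
\]
naturally in $s$. By Proposition \ref{pro:key}(2), it is an $\hh_*$-weak
equivalence if $i$ is.
\end{proof}

\section{The Whitehead theorem and the spectral sequence}
\label{sec:ah}

We now recover Theorem 9.13, Theorem 6.13, Proposition 9.4, and Theorem 10.3
of \cite{FI}. Recall that the heart $\hh(\dd)=\dd_{\geq0}\cap\dd_{\leq0}$ is
abelian, and that the functors $\hh_n=\tau_{\leq0}\tau_{\geq0}\Sigma^{-n}$
take distinguished triangles to long exact sequences \cite[\S 1.3]{bbd}.

\begin{thm}
\label{thm:Whitehead}
The $\hh_*$-weak equivalences are precisely the maps $f$ that are essentially
levelwise $m$-equivalences for some $m$ and induce isomorphisms $\hh_nf$ in
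$\p\hh(\dd)$ for all $n$.
\end{thm}

\begin{proof}
A levelwise $(n+1)$-equivalence induces a levelwise isomorphism on $\hh_n$,
which proves one direction. Conversely, let $f$ be a levelwise $m$-equivalence
with every $\hh_nf$ invertible. Levelwise exact sequences are exact in the
abelian category $\p\hh(\dd)$, so every $\hh_kCf$ is zero there. Let $E$ lie in
$\dd_{\leq n}$. The natural triangles
$\tau_{\geq k+1}Cf_s\to\tau_{\geq k}Cf_s\to\Sigma^k\hh_kCf_s$ show that
$[\tau_{\geq k}Cf,E]$ is independent of $k$. This group is $[Cf,E]$ for
$k\leq m+1$, and it is zero for $k>n$. Proposition \ref{pro:key} applies.
\end{proof}

Let $\pp$ be the homotopy category of $\p\mm$. Every cofibrant pro-object $X$
is isomorphic to a levelwise cofibrant one, namely the levelwise cofiber of a
levelwise cofibration isomorphic to $*\to X$. Dually, every fibrant pro-object
is isomorphic to a levelwise fibrant one. A bounded above fibrant object $E$ of
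$\mm$ is $\hh_*$-fibrant, and $\pi_0$ commutes with filtered colimits.
Therefore
\[
\pp(X,E)\cong[X,E] \qquad\text{for $E$ constant and bounded above.} \tag{$*$}
\]
By Proposition \ref{pro:key}, the functors $\pp(-,E)$ jointly detect
isomorphisms in $\pp$.

Let $\pp_{\geq n}$ and $\pp_{\leq n}$ consist of the objects isomorphic in
$\pp$ to pro-objects that lie levelwise in $\dd_{\geq n}$ and $\dd_{\leq n}$
respectively.

\begin{pro}
The model category $\p\mm$ is stable. The subcategories $\pp_{\geq n}$ and
$\pp_{\leq n}$ form a t-structure on $\pp$, and every object of
$\bigcap_n\pp_{\geq n}$ is zero.
\end{pro}

\begin{proof}
Let $X$ be levelwise cofibrant and $Y$ levelwise fibrant. The adjoint of a map
$g\colon X\to\Map_*(S^1,Y)$ becomes isomorphic to $\Sigma g$ in $\p\dd$. By
Proposition \ref{pro:key}(3), $g$ is an $\hh_*$-weak equivalence exactly when
its adjoint is. Thus suspension is a Quillen equivalence. Since $\Sigma$ and
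$\Sigma^{-1}$ are computed levelwise on such objects, we have
$\pp_{\geq n}=\Sigma^n\pp_{\geq0}$ and $\pp_{\leq n}=\Sigma^n\pp_{\leq0}$.

For any $Y$, factor $Y\to*$ into a levelwise $0$-cofibration $Y\to Z$ and a
special co-$0$-fibration $Z\to*$. Co-$0$-fibrations are closed under base
change by (S2), and under composition by the octahedral axiom. So each $Z_s$
lies in $\dd_{\leq-1}$ by Lemma \ref{lem:induct}(1). Each $Z_s/Y_s$ lies in
$\dd_{\geq1}$, so $\Sigma^{-1}(Z/Y)\to Y\to Z$ is the required truncation
triangle.

If $Y$ lies levelwise in $\dd_{\leq-1}$, then each $Z_s/Y_s$ also lies in
$\dd_{\leq0}$ and is therefore zero. So $Z$ is a fibrant replacement for $Y$.
Let $X$ be levelwise cofibrant and levelwise in $\dd_{\geq0}$. The inclusion of
$X$ into its cone is a levelwise $0$-cofibration, so it lifts against $Z\to*$
by Corollary \ref{cor:lift} and Lemma \ref{lem:induct}(2). Hence
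$\pp(X,Y)=0$. The last claim follows because every $\pp(-,E)$ vanishes on
$\bigcap_n\pp_{\geq n}$.
\end{proof}

From now on, truncations and homology are taken in $\pp$. For $A$ in the heart
of $\pp$, write $H^k(X;A)$ for $\pp(X,\Sigma^kA)$.

\begin{thm}
For pro-objects $X$ and $Y$, there is a spectral sequence with
\[
E^2_{p,q}=H^{-p}(X;\hh_qY).
\]
It converges conditionally to $\pp(X,\Sigma^{-p-q}Y)$ in each of the following
cases:
\begin{enumerate}
\item There is an $m$ such that every $X_s$ lies in $\dd_{\geq m}$.
\item $Y$ is constant, and each $X_s$ lies in $\dd_{\geq m}$ for some $m$
depending on $s$.
\end{enumerate}
\end{thm}

\begin{proof}
Applying $\pp(X,\Sigma^k-)$ to the triangles
$\tau_{\geq q+1}Y\to\tau_{\geq q}Y\to\Sigma^q\hh_qY$ gives an exact couple with
the stated $E^2$-term. Conditional convergence \cite[Defn.~5.10]{B} requires
that the groups $\pp(X,\Sigma^k\tau_{\geq q}Y)$ have vanishing $\lim$ and
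$\lim^1$ as $q\to\infty$. We must also show that their colimit as
$q\to-\infty$ is $\pp(X,\Sigma^kY)$.

Represent $\tau_{\geq q}Y$ by a fibrant and levelwise fibrant pro-object $Y^q$.
The product $\Pi=\prod_{q\geq0}Y^q$ in $\p\mm$ is also the product in $\pp$.
It is the pro-object formed by the finite products
$Y^0_{s_0}\times\cdots\times Y^r_{s_r}$, so $[\Pi,E]=\bigoplus_q[Y^q,E]$. When
$E$ is bounded above, almost all summands vanish. The shift map
$u\colon\Pi\to\Pi$ in $\pp$ carries the $q$th summand to the $(q+1)$st, so it
acts nilpotently on $[\Pi,E]$. By $(*)$, the map $1-u$ is an isomorphism in
$\pp$. Its kernel and cokernel on $\pp(X,\Sigma^k\Pi)$ are the $\lim$ and
$\lim^1$ in question, so both vanish.

The claim about the colimit is equivalent to the vanishing of
$\colim_{q\to-\infty}\pp(X,\Sigma^k\tau_{\leq q}Y)$ for all $k$. In case (1),
the terms vanish for $q+k<m$. In case (2), the functor $\dd\to\pp$ is exact and
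preserves both halves of the t-structure, so $\tau_{\leq q}Y$ can be computed
in $\dd$. By $(*)$, the colimit is
$\colim_s\colim_q\dd(X_s,\Sigma^k\tau_{\leq q}Y)$, and the inner colimit is zero
for each $s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M.~Artin and B.~Mazur, \emph{Etale homotopy}, Lecture Notes in
Math.\ 100, Springer, 1969.

\bibitem{bbd} A.~A.~Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux
pervers}, Ast\'erisque 100 (1982).

\bibitem{B} J.~M.~Boardman, \emph{Conditionally convergent spectral sequences},
Contemp.\ Math.\ 239 (1999), 49--84.

\bibitem{obs} J.~D.~Christensen, W.~G.~Dwyer, and D.~C.~Isaksen,
\emph{Obstruction theory in model categories}, Adv.\ Math.\ 181 (2004),
396--416.

\bibitem{CI} J.~D.~Christensen and D.~C.~Isaksen, \emph{Duality and
pro-spectra}, Algebr.\ Geom.\ Topol.\ 4 (2004), 781--812.

\bibitem{EH} D.~A.~Edwards and H.~M.~Hastings, \emph{\v{C}ech and Steenrod
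homotopy theories with applications to geometric topology}, Lecture Notes in
Math.\ 542, Springer, 1976.

\bibitem{ffi} H.~Fausk and D.~C.~Isaksen, \emph{Model structures on
pro-categories}, Homology Homotopy Appl.\ 9 (2007); arXiv:math/0511057.

\bibitem{FI} H.~Fausk and D.~C.~Isaksen, \emph{T-model structures}, Homology
Homotopy Appl.\ 9 (2007); arXiv:math/0511056.

\bibitem{GPS} M.~Groth, K.~Ponto, and M.~Shulman, \emph{Mayer-Vietoris
sequences in stable derivators}, Homology Homotopy Appl.\ 16 (2014);
arXiv:1306.2072.

\bibitem{hov} M.~Hovey, \emph{Model categories}, Math.\ Surveys Monogr.\ 63,
Amer.\ Math.\ Soc., 1999.

\bibitem{pro} D.~C.~Isaksen, \emph{A model structure on the category of
pro-simplicial sets}, Trans.\ Amer.\ Math.\ Soc.\ 353 (2001), 2805--2841.

\bibitem{lim} D.~C.~Isaksen, \emph{Calculating limits and colimits in
pro-categories}, Fund.\ Math.\ 175 (2002), 175--194.

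\bibitem{strict} D.~C.~Isaksen, \emph{Strict model structures for
pro-categories}, Progr.\ Math.\ 215, Birkh\"auser, 2004; arXiv:math/0108189.

\bibitem{ipi} D.~C.~Isaksen, \emph{Generalized cohomology of pro-spectra},
arXiv:math/0408179.

\bibitem{J} J.~F.~Jardine, \emph{Model structures for pro-simplicial
presheaves}, J.~K-Theory 7 (2011), 499--525.

\bibitem{KST} M.~Kerz, S.~Saito, and G.~Tamme, \emph{K-theory of
non-archimedean rings I}, Doc.\ Math.\ 24 (2019); arXiv:1802.09819.

\bibitem{Meyer} C.~V.~Meyer, \emph{Approximation filtrante de diagrammes finis
par Pro-C}, Ann.\ Sci.\ Math.\ Qu\'ebec 4 (1980), 35--57.

\end{thebibliography}

\end{document}
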